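# COXETER GROUPS, CUBULATION, LOCAL QUASICONVEXITY AND THE COMPLEXITY OF MEMBERSHIP

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that every cubulated hyperbolic group which is not locally quasiconvex has PSPACE-hard uniform membership problem. So unless P = PSPACE, a hyperbolic Coxeter group or $C'(1/6)$ group with a polynomial time membership algorithm is locally quasiconvex, coherent, Howson and subgroup separable. The lower bound holds, in particular, for every closed hyperbolic 3-manifold group and every hyperbolic group $F_n\rtimes\mathbb Z$.

## §1. Introduction.

Which small cancellation groups have manageable finitely generated subgroups? Rips [R] constructed some with unsolvable membership problem. In the other direction, Schupp [S] used the perimeter method of McCammond and Wise [M-W] to show that many Coxeter groups are locally quasiconvex and have uniform membership problem solvable in quadratic time. He conjectured the same for all Coxeter groups of extra-large type. He also suggested that a polynomial time membership algorithm might serve to detect good geometry. In this paper we prove that it does, for all cubulated hyperbolic groups, provided that P ≠ PSPACE.

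Much has been learned about the geometry since then. Jankiewicz and Wise [J-W] found incoherent Coxeter groups of extra-large type, so the quasiconvexity part of Schupp's conjecture fails. Fisher, Linton and Sánchez-Peralta [F-L-S] characterized coherence for two-dimensional virtually special groups, and Linton [L] characterized local quasiconvexity for free-by-cyclic groups. These results give no lower bound on complexity. Indeed, distortion need not make membership difficult: the fibre subgroup of a hyperbolic 3-manifold group is exponentially distorted, yet one recognizes its elements by computing an exponent sum. Friedl and Wilton [F-W] solved the membership problem for 3-manifold groups. The closest classification we know is Kazachkov's [Ka], which determines the right-angled Artin groups with solvable membership problem.

A group is *cubulated* if it acts properly and cocompactly on a CAT(0) cube complex. Finitely presented $C'(1/6)$ groups [W1] and hyperbolic Coxeter groups [N-R] are cubulated. A hyperbolic group is *locally quasiconvex* if all its finitely generated subgroups are quasiconvex. The *uniform membership problem* of a fixed group asks, given ordinary words $h_1,\dots,h_m,w$, whether $w\in\langle h_1,\dots,h_m\rangle$.

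Our reductions are disjunctive. From a quantified Boolean formula we compute in polynomial time a list of instances, and the formula is true exactly when at least one instance is positive.

**Theorem I.** *Let $G$ be a cubulated hyperbolic group which is not locally quasiconvex. Then the uniform membership problem of $G$ is PSPACE-hard.*

The proof has two stages. In §2 we construct covering spaces in which one hyperplane carries out an exponentially long computation. In §§3 and 4 we arrange that acceptance creates a relation among short loops near the start of the computation. This uses a finitely generated "fibre", whose existence is proved in the Appendix.

Several ideas are borrowed. Combining the theorems of Barrington [Ba] and of Cai and Furst [C-F] with Chinese remaindering is the method of Göller and Lohrey [G-L] for one-counter processes. Kazachkov [Ka] also encodes machines in actions of the Artin group of a path with four vertices. Extending walls by a retraction is due to Wise [W2], and the regluing we use is the familiar operation of bending. The construction in §4 is suggested by Fried's description [Fr] of fibred cones by closed orbits.

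By Agol's theorem [A2], cubulated hyperbolic groups are virtually special. Here *special* means $G=\pi_1X$ for a compact special cube complex $X$. After passing to a finite cover we always assume that $X$ has simplicial 1-skeleton and that no hyperplane osculates itself. We use the following facts about a hyperbolic special group $G$.

**(A)** [H-W] A quasiconvex subgroup $F$ is separable and acts cocompactly on a convex subcomplex $Y\subseteq\tilde X$. Some subgroup of finite index has a retraction $r$ onto $F$. There is an $r$-equivariant retraction $\tilde X\to Y$ which sends each parallelism class of edges either into a parallelism class or to vertices.

**(B)** [G-M-R-S], [Hr-W] A quasiconvex subgroup has finite height, and is malnormal in some subgroup of finite index containing it.

**(C)** (Ping-pong; see [Gi].) Suppose that $U$ is quasiconvex, that $U\cap\langle y\rangle=U\cap\langle z\rangle=1$, and that no nontrivial power of $y$ is conjugate to a power of $z$. For large $p$, the subgroup $\langle U,y^p,z^p\rangle$ is quasiconvex and equals $U*\langle y^p\rangle*\langle z^p\rangle$. We allow $z=1$.

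**(D)** [W2], [A-G-M], [O] Let $\{P_i\}$ be a finite malnormal family of quasiconvex subgroups. There are subgroups $\dot P_i\le P_i$ of finite index with the following property. If $N_i\lhd P_i$ lies in $\dot P_i$ and $P_i/N_i$ is virtually free for each $i$, then $G/\langle\!\langle \bigcup N_i\rangle\!\rangle$ is hyperbolic and virtually special. The $P_i/N_i$ embed in it as an almost malnormal quasiconvex family.

We often use separability in the following way. Suppose that subgroups of a quasiconvex group $J$ act cocompactly on sets $E_1,E_2\subseteq\tilde X$. The elements $g$ with $d(E_1,gE_2)\le R$ form finitely many double cosets of those subgroups. So there is a subgroup of finite index containing $J$ in which every such element lies in $J$.

## §2. The Construction.

Let $G=\pi_1X$ be hyperbolic and special, and let $\varphi:G\to\mathbb Z$ be a homomorphism. A *height set* is a right $G$-set $\Omega$ with a function $h:\Omega\to\mathbb Z$ such that $h(\omega g)=h(\omega)+\varphi(g)$. A *cocycle* is a map $\beta:\Omega\times G\to\mathbb Z/2$ with $\beta(\omega,gg')=\beta(\omega,g)+\beta(\omega g,g')$.

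Fix a hyperplane $H$ of $\tilde X$ with stabilizer $Q$, and call its sides *back* and *front*. Since there is no self-osculation, we can choose an equivariant map $p\mapsto\bar p$ from the vertices of $\tilde X$ to $G$ which takes the back endpoints of edges crossing $H$ into $Q$. The *level* of $p$ is $\varphi(p)=\varphi(\bar p)$.

Let $x$ be a permutation of $\Omega$ commuting with $Q$. A *state function* assigns states $\omega_p\in\Omega$ to the vertices of $\tilde X$ by the following rule. On crossing $gH$ from back to front, the state $\omega$ becomes $\omega gxg^{-1}$. Along edges crossing no translate of $H$ it does not change. The translates of $H$ are disjoint, so the state at one vertex is arbitrary and determines the rest.

Join the pairs $(\omega,p)$ by this rule and identify $(\omega,p)$ with $(\omega g^{-1},gp)$. The result is a covering graph $\Delta(\Omega,x)$ of the 1-skeleton of $X$, obtained by *bending* along $H$. The *height* of $(\omega,p)$ is $h(\omega\bar p)$.

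Given a cocycle $\beta$, give an edge $pp'$ the *parity* $\beta(\omega_{p'},\bar p)+\beta(\omega_{p'},\bar p')$, where $p'$ is the front endpoint if the edge crosses a translate of $H$. This descends to $\Delta(\Omega,x)$.

Along a closed path $\alpha$ in $\tilde X$ the parities telescope except at crossings. Let $Z\subseteq Q$ be the *crossing set* of $\alpha$ with $gH$, that is, the multiset of elements $g^{-1}\bar p$ for the back endpoints $p$ of its crossings. If $\omega$ is the state behind $gH$ and $\eta=\omega g$, then, since $|Z|$ is even, $gH$ contributes
$$\sum_{q\in Z}\beta(\eta,q)+\sum_{q\in Z}\beta(\eta x,q)\tag{1}$$
to the parity of $\alpha$.

**The Parity Test.** *Fix $C$. Suppose that to each quantified Boolean formula $\Phi$ we assign $\Omega,x,\beta$, so that the part $\Delta$ of $\Delta(\Omega,x)$ with heights in $[-C,C]$ is computable, with its parities, in polynomial time. Suppose also that:*

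(1) *If $\Phi$ is false, every closed path in $\tilde X$ is even, for every state function.*

(2) *If $\Phi$ is true, some state function admits an odd closed path with heights in $[-C,C]$.*

*Then the uniform membership problem of $G$ is PSPACE-hard.*

*Proof.* The formula is true exactly when $\Delta$ contains an odd loop which is trivial in $G$. In each component having an odd loop, choose a basepoint and a spanning tree. Compute an odd loop $w$ and generators $h_1,\dots,h_m$ for the group of even loops. The component contains an odd loop trivial in $G$ if and only if $w\in\langle h_1,\dots,h_m\rangle$ in $G$. $\square$

A *level tree* for a subgroup $L$ is a tree on which $L$ acts cocompactly and without inversions, with quasiconvex vertex stabilizers contained in $\ker\varphi$. The first stage of the proof is the following.

**Theorem II.** *Let $L\le G$ be quasiconvex with $\varphi(L)\ne0$. Let $\mathcal T$ be a level tree for $L$, and let $B$ be a finite subtree containing a vertex $v$ and edges $W_1,W_2$. There is an integer $k\geq1$ such that each formula $\Phi$ determines a height set $\Omega$, an $L$-orbit $O\subseteq\Omega$, a set $A\subseteq O$ of accepting points, an $L$-equivariant permutation $m$ of $O$ raising heights by $k$, and cocycles $\beta_1,\beta_2$, with the properties below. Call an edge $i$-active for $\omega\in O$ if it is $gW_i$ for some $g\in L$ with $\omega g\in A$.*

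(1) *In any fixed range of heights, the sets $\Omega$ and $O$, the map $m$, and the action and cocycles on generators are computable in polynomial time.*

(2) *If $\Phi$ is false then $A$ is empty. If $\Phi$ is true, there is $\omega_*\in A$ whose height $T$ exceeds the number of variables, and no accepting point has $|h|<T$.*

(3) *For $\omega\in O$ and $l\in L$, $\beta_i(\omega,l)$ counts modulo 2 the edges of $[v,lv]$ which are $i$-active for $\omega$.*

(4) *If $\omega\in A$ and $j\in\mathbb Z$, no edge of $B$ other than $W_i$ is $i$-active for $m^j(\omega)$.*

By adding dummy variables we may always assume that $T$ exceeds any given constant. We may also replace $m$ by a power.

*Proof.* We first build a machine out of the group
$$\mathcal P=\langle a,b,c,d;\ [a,b],\ [b,c],\ [c,d]\rangle .$$
For now let $k$ be any fixed positive integer.

Write $\Phi=\exists x_1\forall x_2\cdots\forall x_n\,\theta$ with $\theta$ in conjunctive normal form. Its value is that of a binary tree of NAND gates of depth $n$ whose leaves are the values of $\theta$. Following Barrington, we assign to each node and each 5-cycle $\rho\in A_5$ a word with product $\rho$ if the node is true and $1$ otherwise. A leaf needs one letter. At any other node, choose 5-cycles with $\rho_1\rho_2\rho_1^{-1}\rho_2^{-1}=\rho^{-1}$. Concatenate the words of the left, right, left and right children for these four cycles, append $\rho$, and pad with identities.

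For the root and $\rho=(1\,2\,3\,4\,5)$ this gives a word $g(0)\cdots g(8^n-1)$. The letter $g(r)$ is found from the digits of $r$ by a finite automaton and one evaluation of $\theta$, and hence by a circuit of logarithmic depth.

Let $\Pi$ be the product of the first $3n+2$ odd primes not dividing $k$. Put $g(8^n)=(2\,6\,7)$, put $g(r)=1$ for $8^n<r<\Pi$, and extend periodically. By [B-C-H], $g(r)$ is computed from the residues of $r$ modulo these primes by a circuit of logarithmic depth, constructible in polynomial time. Apply Barrington's theorem [Ba] to each possible value of $g(r)$. We obtain in polynomial time a factorization
$$g(r)=g_0(r)g_1(r)\cdots g_{M-1}(r),$$
where $g_j(r)\in S_7$ depends only on $r$ modulo one of the primes, say $p_j$. Pad so that $M$ is a power of 2. Then $g_j(r)=\pi_j(k(rM+j))$ for a function $\pi_j:\mathbb Z/p_j\to S_7$.

Let $\Omega_0$ consist of the tuples $(h,j,e,u)$ with $h\in\mathbb Z$, $j\in\mathbb Z/M$, $e\in\mathbb Z/p_j$ and $1\le u\le7$. Let $b$ add 1 to $h$, and let $c$ add 1 to both $h$ and $e$. Let $a$ add 1 to $j$ when $e=0$ and fix the other points. Let $d$ apply $\pi_j(h-e)$ to $u$. This is an action of $\mathcal P$.

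Starting at $\omega_0=(0,0,0,1)$, each round of $M$ applications of $dab^k$ applies the next letter $g(r)$ to $u$. Let $A_0$ be the $b$-invariant set of points $(h,0,0,6)$. If $\Phi$ is false, the orbit of $\omega_0$ under $dab^k$ misses $A_0$. If $\Phi$ is true, it meets $A_0$ at height $T=kM(8^n+1)$ and at no height of smaller absolute value.

Next we run the machine along a cyclic subgroup. Let $\Gamma$ be hyperbolic and special, with a homomorphism $\varphi:\Gamma\to\mathbb Z$. Suppose that $\varphi(y)>0$ and that no nontrivial power of $y$ is conjugate to a power of $z$. We claim:

$(*)$ *Some $\Gamma'\le\Gamma$ of finite index meets $\langle y\rangle$ and $\langle z\rangle$ in $\langle y^p\rangle$ and $\langle z^p\rangle$, and has a homomorphism to $\mathcal P$ taking $y^p$ to $dab^{\varphi(y^p)}$ and $z^p$ to a power of $b$. Under this homomorphism, $\varphi$ is the total exponent of $b$ and $c$.*

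Choose a vertex $o$ on a combinatorial axis of $y$, and a connected $\langle z\rangle$-cocompact subgraph $E$ containing $o$. A hyperplane $H'$ crossing the axis sufficiently far ahead of $o$ misses $E$, and its stabilizer $U$ meets $\langle y\rangle$ and $\langle z\rangle$ trivially. Form the free product $U*\langle y^{p_0}\rangle*\langle z^{p_0}\rangle$ given by (C).

Its elements $g$ for which $gH'$ meets the axis form finitely many double cosets $\langle y^{p_0}\rangle gU$, and similarly for $E$ and $z$. Let $p$ be a large multiple of $p_0$ and put $J=U*\langle y^p\rangle*\langle z^p\rangle$. Normal forms show that the only $J$-translates of $H'$ meeting the axis are the $y^{pi}H'$, and that none meets $E$. By (A), the same holds for a subgroup $\Gamma'$ of finite index which retracts onto $J$. The retraction also gives the stated intersections.

Map $J$ to $\mathcal P$ by $u\mapsto c^{\varphi(u)}$ for $u\in U$, $y^p\mapsto a$ and $z^p\mapsto1$. Compose with the retraction, and multiply by the power of $b$ which makes the total exponent of $b$ and $c$ equal to $\varphi$. This is a homomorphism because $b$ commutes with $a$ and $c$. The image of $U$ commutes with $d$, so we can bend the resulting action on $\mathcal P$ along $H'$ by $d$. The axis from $o$ to $y^po$ crosses $H'$ once and no other translate, while $E$ crosses none. This proves $(*)$.

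We now reduce the general case to $(*)$ by two fillings. By (B), pass to a subgroup of finite index in which $L$ is malnormal. By separability of edge stabilizers, choose $L_1\lhd L$ of finite index, inside the subgroup given by (D), so that distinct edges of $B$ lie in distinct $L_1$-orbits. Let $N_1$ be generated by the vertex stabilizers in $L_1$. Then $L_1/N_1$ acts freely on the tree $\bar{\mathcal T}=N_1\backslash\mathcal T$.

Fill along $N_1$. Since $\varphi(N_1)=0$, the map $\varphi$ descends. Pass to a special subgroup of finite index in the quotient, and let $F$ be its intersection with $L_1/N_1$. Apply (A) to obtain $Y$ and a retraction $r:\Gamma_1\to F$, and write $r$ also for the retraction onto $Y$. As $\Gamma_1$ is torsion-free and retracts onto $F$, it meets $L/N_1$ exactly in $F$.

Map the vertices of $Y$ equivariantly to $\bar{\mathcal T}$, with a vertex $o$ going to the image of $v$. Let $E_i$ be the finite set of edges of $Y$ whose endpoints go to opposite sides of the image of $W_i$. Take a finite convex subcomplex $Y_0\subseteq Y$ containing $E_1$ and $E_2$. Let $V$ be the component containing $Y_0$ of the full subcomplex on $r^{-1}(Y_0)$.

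An edge leaving $V$ maps to an edge leaving $Y_0$, so it is parallel to no edge of $V$. Hence $V$ is convex. Its stabilizer $S$ in $\ker r$ acts cocompactly and so is quasiconvex. The set $E_i'$ of edges of $V$ mapping to $E_i$ is $S$-invariant, and it meets the boundary of each square evenly.

Since $r$ kills $S$, the group $S$ meets all conjugates of $F$ trivially. By (B), the intersections of $F$ and $S$ with a suitable subgroup of finite index form a malnormal family. Fill both along normal subgroups of the form $\dot P_i\cap\ker\varphi$. Their images are virtually cyclic, and $(*)$ applies in a special subgroup of finite index. We take $k=\varphi(y^p)$.

Pulling back, we obtain $\Gamma_2\le\Gamma_1$ of finite index for which $\Omega_0$ is a height set. The group $F_2=F\cap\Gamma_2$ acts through an epimorphism onto $\langle dab^k\rangle$, and $S_2=S\cap\Gamma_2$ acts by powers of $b$. Intersecting $\Gamma_2$ with $r^{-1}(F_2)$, we may assume that $r(\Gamma_2)=F_2$.

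For $g\in\Gamma_2$, define $\beta_i(\omega,g)$ by counting modulo 2 the crossings of a path from $o$ to $go$ with the sets
$$\gamma E_i',\qquad \gamma\in\Gamma_2/S_2,\quad \omega\gamma\in A_0 .$$
This makes sense because $S_2$ preserves $A_0$, and it is a cocycle. If $\gamma V$ meets $Y$ then it meets $r(\gamma)Y_0$, so $\gamma\in r(\gamma)S_2$. Thus only the sets $\gamma E_i$ with $\gamma\in F_2$ matter along $Y$. This is formula (3) for the preimage $L_0\le L_1$ of $F_2$.

Finally, pull the action and cocycles back to a subgroup of finite index in $G$, and induce them to $G$. Use a transversal containing 1 and containing a transversal for $L_0$ in $L$. Call the resulting height set $\Omega\supseteq\Omega_0$, and put $O=\omega_0L$ and $A=O\cap A_0$.

On $O$, the induced cocycle and the cocycle described in (3) differ by the coboundary of the function which, at $\omega\tau$ with $\omega\in\Omega_0$ and $\tau$ in the transversal, counts the edges of $[v,\tau v]$ active for $\omega$. Extend this function by zero and add its coboundary. It vanishes at heights $|h|<T-O(1)$, so (1) is unaffected.

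Choose $l_0\in L_0$ with $\varphi(l_0)=k$ and put $m(\omega_0l)=\omega_0l_0l$. This is well defined because $l_0$ normalizes the stabilizer $L_0\cap\ker\varphi$. If $\omega\in A$ and $m^j(\omega)g\in A$ with $g\in L$, then $g\in L_0\le L_1$, which gives (4). None of the groups or homomorphisms used depends on $\Phi$, so (1) holds. $\square$

## §3. Fibres.

Suppose that the stabilizer $Q$ of a hyperplane $H$ is locally quasiconvex. Extend $\varphi$ linearly over a simply connected simplicial 2-complex with vertex set $Q$ on which $Q$ acts cocompactly. The components of the half-integer level sets are dual to a tree $\mathcal T_Q$, whose edges thus have *levels*. Its stabilizers are finitely generated and lie in $\ker\varphi$, so $\mathcal T_Q$ is a level tree. Let $v$ be the vertex containing 1.

For a multiset $Z\subseteq Q$ of even size, an edge of $\mathcal T_Q$ is *odd* if an odd number of the points $qv$, $q\in Z$, lie on each side of it. We record two observations. If $Z$ and all its odd edges have levels in $[i,j]$, then $Z$ can be paired off by paths in $Q$ with levels in $[i-O(1),j+O(1)]$. And in the situation of Theorem II, if $\mathcal T\supseteq\mathcal T_Q$ and $\eta\in O$, then
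$$\sum_{q\in Z}\beta_1(\eta,q)=\#\{\text{odd edges which are 1-active for }\eta\}\pmod 2.\tag{2}$$

Let $N\le\ker\varphi$ be finitely generated and normalized by an element $t$ with $\nu=\varphi(t)>0$. Take a connected graph $\tau$ with a free cocompact $N$-action, and a cellular map $f:\tau\to\tau$ with $f(np)=(tnt^{-1})f(p)$.

The *suspension* $\Xi_0$ consists of the *storeys* $\tau\times\{i\}$, whose edges are *horizontal*, together with *vertical* edges descending from $(p,i)$ to $(f(p),i-1)$. Each horizontal edge $e$ lies at the top of a *square*, the closed path formed by $e$, $f(e)$ and two vertical edges. The group $K=N\rtimes\langle t\rangle$ acts, with $t$ raising storeys. Put $\Xi=G\times_K\Xi_0$ and map it equivariantly to $\tilde X$, edges going to edge paths. We speak of the levels, heights and parities of paths in $\Xi$ through this map.

**Fibre Theorem.** *A cubulated hyperbolic group which is not locally quasiconvex contains a quasiconvex special subgroup $G=\pi_1X$ whose hyperplane stabilizers are locally quasiconvex, and for which there are $\varphi$, $N$ and $t$ as above with $N$ a nontrivial free factor of $\ker\varphi$. Moreover, one of the following holds.*

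(a) *There is a hyperplane $H$ such that, for every $D$, some closed path in a storey of $\Xi$ has a crossing set with $H$ having an odd edge at least $D$ levels above the whole path.*

(b) *Either $N$ is free and $t$ acts fully irreducibly, or $N$ is a closed surface group and $t$ acts as a pseudo-Anosov map.*

The proof is in the Appendix. Hardness passes from a finitely generated subgroup to the whole group, so it suffices to treat this $G$.

We prove Theorem I in case (a) now. Take $D$ large, and let $\alpha$ and $W_1$ be the path and odd edge provided. Apply Theorem II with $L=Q$, $\mathcal T=\mathcal T_Q$ and $W_2=W_1$, taking for $B$ the subtree spanned by $v$ and the crossing set. Note that $\varphi(Q)\neq0$ since $\mathcal T_Q$ has an edge. Choose $G'\ge Q$ of finite index so that $\alpha$ crosses no $G'$-translate of $H$ other than $H$.

Use the height set $\Omega\times\{0,1\}\times G'\backslash G$, with trivial action on the middle factor. Let $\beta$ be $\beta_1$ on sheet 0 and zero on sheet 1. Let $x$ exchange the sheets at the points $(\omega,j,G')$ with $\omega\in O$, and fix all other points. If $\Phi$ is false, all closed paths are even by (1) and (2).

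Suppose that $\Phi$ is true, and take the state $(\omega_*,0,G')$ behind $H$. Every vertex $p$ then has height $T+\varphi(p)$. By (1), (2) and Theorem II(4), the path $\alpha$ is odd.

If an edge $E$ of $\mathcal T_Q$ is 1-active for $\eta$, then
$$\bigl|\,h(\eta)+\operatorname{level}(E)-\operatorname{level}(W_1)\,\bigr|\ge T.\tag{3}$$
The odd edges of a square lie within a bounded number of levels of its crossings. So there is a constant $C_1$, independent of $D$, such that every square with heights between $-T/2$ and $T+\operatorname{level}(W_1)-C_1$ is even.

Push $\alpha$ down across squares, one storey at a time, until it reaches height approximately zero. If $D$ was chosen large enough, all the squares used are even. The resulting path is odd, and the Parity Test applies.

## §4. Free Groups and Surface Groups.

In case (b) we shall bend so that the height has a maximum along one periodic flow line, and then take a path surrounding that maximum.

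If $N$ is a nonorientable surface group, replace it by its orientation subgroup. The original $N$ is a retract of $\ker\varphi$, and $\ker\varphi$ acts cocompactly on each bounded range of levels. Hence:

**(U)** *If two vertices of a storey are joined in $\tilde X$ by a path of length $n$ staying within $w$ levels of that storey, their distance in the storey is at most $C_w(n+1)$.*

Choose $\tau$ and $f$ to be the lift of an invariant train track and its map [B-H]. The paths $f^n(e)$ are then embedded uniform quasigeodesics in $\tau$. (In the free case they are legal paths in a tree. In the surface case they are train paths in the hyperbolic plane; see [P-H].) Also, some $f^p(e)$ contains four translates of $e$.

A *flow path* is either a descending vertical path or a sequence of horizontal edges, each lying in the image of its predecessor. The level falls at a fixed rate, so flow paths are uniform quasigeodesics in $\tilde X$. Since $f^n(e)$ is embedded, at most one flow path joins two given horizontal edges.

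Call two bi-infinite lines *parallel* if they stay a bounded distance apart in $\tilde X$. Parallel periodic lines have a common period. Thus distinct parallel periodic horizontal flow lines share no edge, and only finitely many are parallel to a given line.

Consider the periodic flow lines which, every $p$ steps, pass to the second or third of the four translates of $e$. They form infinitely many $G$-orbits, while periodic vertical lines form finitely many. So one of them, $\ell\subseteq\Xi_0$, is parallel to no periodic vertical line of $\Xi$. By its choice, for every edge $e'$ of $\ell$, both ends of $f^j(e')$ recede from $\ell$ exponentially in $j$.

Let $\gamma\in K$ translate $\ell$ upwards. Let $H$ be a hyperplane crossed from back to front by an edge of a combinatorial axis of $\gamma$. Let $o$ be the back endpoint of that edge, with $\bar o=1$. By (C), a high even power $s$ of $\gamma$ gives a quasiconvex subgroup $L=Q*\langle s\rangle$. Put $P=\varphi(s)\geq2$.

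Since $Q\cap sQs^{-1}=1$, any flow path crossing both $H$ and $sH$ passes uniformly near $o$. Form a level tree $\mathcal T$ for $L$ by joining the translates of $\mathcal T_Q$ with one free orbit of edges, that of $W_2=[v,sv]$.

In the rest of this section, implied constants depend only on $\Xi$, $H$ and $s$ unless we say otherwise.

**Lemma 1.** *Given $D$, for all large $n$ there are two $s$-periodic paths $\Lambda^-,\Lambda^+$ in $\Xi_0$ with the following properties.*

(1) *Their vertices between $s^{i-1}H$ and $s^iH$ have level $iP-n\nu+O(1)$.*

(2) *Their combined crossing set with $H$ has an odd edge $W_1$ of level at least $-n\nu+D$.*

*Proof.* Let $e$ be the edge of $\ell$ in storey 0. Then $s^{-1}e$ occurs in $f^{P/\nu}(e)$, with the same orientation because we took an even power. Descend vertically from the initial vertex of $e$ to this path, and follow it to the initial vertex of $s^{-1}e$. Extend periodically. Do the same with terminal vertices. Flow the two resulting paths down $n$ storeys to obtain $\Lambda^-$ and $\Lambda^+$.

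Each point $z$ of $\Lambda^\pm$ lies at the end of a flow path of length $n$ starting near some $s^io$. Measured in the storeys, this flow path recedes exponentially from $\ell$. By properness of the action, it leaves any fixed neighbourhood of the axis for good after boundedly many steps. Hence only boundedly many of the $s^jH$ separate $z$ from $s^io$. This proves (1).

Each of $\Lambda^\pm$ crosses $H$ an odd number of times. The crossings have level $-n\nu+O(1)$ and lie within $O(n)$ of $o$. Their flow paths stay near $H$, so all crossings are connected in $Q$ at levels at least $-n\nu-O(1)$. There is therefore no odd edge below that level.

If (2) failed, a crossing of $\Lambda^-$ and a crossing of $\Lambda^+$ would lie in one component of a range of levels in $Q$ of width $D+O(1)$. There are finitely many orbits of such components. Each has a finitely generated, hence quasiconvex, cocompact stabilizer, and so is undistorted. The two crossings would then be joined within this range by a path of length $O_D(n)$.

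Flow them down boundedly many steps to a common storey. By (U) their distance there is $O_D(n)$. But they now lie on one path $f^j(e')$, on opposite sides of $\ell$ and exponentially far apart. This is a contradiction for large $n$. $\square$

We next define the bending. For the moment let $W_1$ be any edge of $\mathcal T_Q$, let $B$ be any finite subtree containing $W_1$ and $W_2$, and let $R$ be large. We need a subgroup $G'\ni s$ of finite index. For $g\in G'$, call $\{gs^iH\}_{i\in\mathbb Z}$ a *packet*, with *axis* $\{gs^io\}_{i\in\mathbb Z}$.

**The Isolation Condition.** *Distinct axes are more than $R$ apart. A $G'$-translate of $H$ within $R$ of an axis belongs to its packet. Two $G'$-translates of $H$ within $R$ of each other belong to a common packet.*

To arrange this, note that the elements of $L$ responsible for these three kinds of closeness form finitely many double cosets $\langle s\rangle g\langle s\rangle$, $\langle s\rangle gQ$ and $QgQ$. Choose $Q'\le Q$ of finite index omitting the nontrivial $Q$-syllables of their reduced representatives. Then $Q'*\langle s\rangle$ satisfies the condition, and separability gives $G'$.

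Apply Theorem II, with $k>P$. Use the height set
$$\Omega\times\{0,\dots,k-1\}\times\mathbb Z/2\times G'\backslash G,\qquad (\omega,j,\sigma,\kappa)g=(\omega g,\ j,\ \sigma+\beta_2(\omega,g),\ \kappa g),$$
with height $h(\omega)+j$. Call $\sigma$ the *sign*. Let $\beta$ be $\beta_1$ when $j=0$ and zero otherwise.

For $\omega\in O$, let $\mu$ add 1 to $j$, replacing $(\omega,k)$ by $(m(\omega),0)$. Thus $\mu$ raises heights by 1. At points with $\omega\in O$ and $\kappa\subseteq G'Q$, put
$$x=\mu^{1-P}\ \text{ if }\sigma=0,\qquad x=\mu^{-1-P}\ \text{ if }\sigma=1,$$
and let $x$ fix all other points. This commutes with $Q$ because $\beta_2$ vanishes on $O\times Q$.

If $\Phi$ is false, all closed paths are even by (1) and (2). Suppose from now on that $\Phi$ is true, and consider a state function with last coordinate $G'$. The state can change only at $G'$-translates of $H$.

Given a packet, let $y_i$ be the state at $gs^io$ multiplied by $gs^i$. Then $y_{i+1}=y_ixs$. Either no $y_i$ has first coordinate in $O$, or all do, in which case the packet is *bent*. In a bent packet, $h(y_{i+1})-h(y_i)$ is $1$ if $y_i$ has sign 0 and $-1$ if it has sign 1. The sign changes only when the first coordinate of $y_ix$ is accepting.

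**Lemma 2.** *There is a constant $C_0$, depending only on $\Xi$, $H$ and $s$, with the following property. Suppose that $R\ge C_0$, that $T$ is large, and that $M\le T-2C_0$. Then every closed path in $\Xi$ with heights in $[0,M]$ can be moved, across squares with heights in $[-C_0,M+C_0]$, to a closed path with heights in $[-C_0,C_0]$.*

*Proof.* A *rail* of a packet is a periodic horizontal flow line parallel to its axis. An edge is *reversed* if it lies on a rail of a bent packet and the nearest $y_i$ has sign 1.

Replace each horizontal edge of positive height by the rest of a square. For a reversed edge use the square of its predecessor on the rail, and for any other edge use its own square. Repeat. A *chain* is a sequence of horizontal edges, each occurring in the replacement of the one before. We show that along a chain of length $j$ the height changes by at most
$$C-j/C\tag{4}$$
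for a constant $C$.

The *core* of a packet is a fixed neighbourhood of its axis, large enough to contain its rails and to meet every flow path crossing two of its hyperplanes. Divide the chain into visits and transits. A *visit* is a maximal subchain which begins and ends in one core and meets no other. The remaining pieces, the *transits*, are flow paths which avoid all cores.

By the Isolation Condition, the $G'$-translates of $H$ separating the ends of a transit are pairwise more than $R$ apart. A transit of length $j$ thus has at most $1+O(j/R)$ of them, and each changes the height by at most $P+1$. For large $R$, the total change is at most $O(1)-j/2$.

A visit stays within bounded distance of its axis, since its excursions from the core are flow paths. So it crosses no $G'$-translate of $H$ outside its packet. If the packet is not bent, the visit is a flow path and the change is $O(1)-j\nu$.

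If the packet is bent, consider the finite directed graph of flow steps near the axis, modulo the period $gsg^{-1}$. Its directed cycles come from rails, and rails are disjoint. So its strongly connected components are single cycles or single vertices. Backward steps along rails stay inside these components, and hence a visit makes only boundedly many steps which are not along rails. As long as the sign is constant, all steps along rails go in the direction of decreasing $h(y_i)$. The change is therefore at most $O(1)-j/P$.

A transit between two visits has length at least a fixed multiple of $R$. For large $R$ it absorbs the additive constants of the neighbouring visits, and (4) follows. By induction along the chain, heights stay below $M+O(1)$. So no change of sign is met, as we assumed.

By (4) the replacements terminate, and they use only squares in the stated range. All horizontal edges now have height $O(1)$ in absolute value. Cancel backtracking. Each vertex has just one descending edge, so every maximal vertical subpath consists of at most two descending paths which start at endpoints of horizontal edges.

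Estimate (4) holds for these paths too. Their transits are as before. Their visits have bounded length, since a long one would give a periodic vertical line parallel to an axis. Thus all remaining heights are bounded. $\square$

We can now finish the proof of Theorem I. Choose $D$ large compared with the constants depending only on $\Xi$, $H$ and $s$. Choose $n\geq D$, the paths $\Lambda^\pm$ and the edge $W_1$ by Lemma 1. Join $\Lambda^-$ to $\Lambda^+$ by a path $\pi$ in $\Xi_0$. For large $I$, let $\alpha$ be the closed path formed by $s^{I}\pi$, $s^{-I}\pi$ and the segments of $\Lambda^\pm$ between them. Its crossing set with $H$ is that of $\Lambda^-\cup\Lambda^+$.

Suppose that $\alpha$ lies between $s^{-I'}H$ and $s^{I'}H$. Let $B$ contain $s^iv$ for $|i|\le I'+1$, and $s^iqv$ for each $q$ in the crossing set of $\alpha$ with $s^iH$. Take $R$ so large that $\alpha$ lies within $R$ of the axis $\{s^io\}$. None of these choices depends on $\Phi$.

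Take the state $y_0=(\omega_*,P-1,0,G')$ at $o$, so that $y_0x=(\omega_*,0,0,G')$. The first coordinates of $y_i$ and $y_ix$ have the form $m^j(\omega_*)s^i$. By Theorem II(4), in the range $|i|\le I'$ the sign changes between $y_0$ and $y_1$ and nowhere else. Hence
$$h(y_i)=T+P-|i-1|.$$

A vertex $z$ of $\alpha$ between $s^{i-1}H$ and $s^iH$ has height $h(y_i)+\varphi(z)-iP$. On $\Lambda^\pm$ this is at most $T-n\nu+O(1)$ by Lemma 1. The same bound holds on $s^{\pm I}\pi$ if $I$ was chosen large enough. All these heights are positive for large $T$.

We compute the parity of $\alpha$ from (1) and (2). By Theorem II(4), the hyperplanes $s^iH$ with $i\ne0$ contribute nothing. At $H$, the point $y_0$ contributes nothing because its second coordinate is not zero. The point $y_0x$ contributes 1, from the edge $W_1$. So $\alpha$ is odd.

Apply Lemma 2. The squares used have heights between $-C_0$ and $T-n\nu+O(1)$, while $T+\operatorname{level}(W_1)\ge T-n\nu+D$. Since $x$ changes heights by at most $P+1$, (3) shows that all these squares are even. We obtain an odd closed path with heights in $[-C_0,C_0]$, and the Parity Test completes the proof of Theorem I. $\square$

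Locally quasiconvex hyperbolic groups are coherent and Howson, and the cubulated ones are subgroup separable by (A). This gives the consequence stated in the abstract. Here are some groups to which the lower bound applies.

**Theorem III.** *The uniform membership problem is PSPACE-hard in every finitely generated group which contains one of the following.*

(1) *The fundamental group of a closed hyperbolic 3-manifold.*

(2) *A hyperbolic group $F_n\rtimes\mathbb Z$ with $n\geq1$.*

(3) *A Coxeter group of extra-large type on $n\ge3$ generators with*
$$1-\frac n2+\sum_{i<j}\frac1{2m_{ij}}\ \ge\ 0 .$$

*Proof.* These groups are hyperbolic and cubulated [B-W], [Hg-W], [N-R]. An infinite normal subgroup of infinite index in a hyperbolic group is not quasiconvex. This settles (2), and also (1) by virtual fibring [A2].

In (3) the displayed number is the Euler characteristic. A locally quasiconvex cubulated hyperbolic group is virtually free-by-cyclic [F-L-S], so its $L^2$-Betti numbers above degree one vanish. The inequality would force the first to vanish as well. The group would then virtually fibre by [Ki], contradicting local quasiconvexity. $\square$

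For example, take $n$ generators with all exponents equal to $m\ge4$. Schupp's algorithm runs in quadratic time when $m>\frac32(n-1)$. The problem is PSPACE-hard when $n\ge2m-1$, since $2m-1$ generators give Euler characteristic $1/(2m)$. So unless P = PSPACE, even the algorithmic part of his conjecture fails, already for seven generators and exponent 4.

We have not proved the converse of Theorem I, nor determined when the problem is unsolvable. We expect the following.

**Conjecture.** *Every incoherent cubulated hyperbolic group has unsolvable uniform membership problem.*

## §5. Appendix
## Finding a Fibre

We prove the Fibre Theorem. Consider the compact special complexes whose fundamental groups are quasiconvex subgroups of the given group and are not locally quasiconvex. Choose one, $X$, of least dimension, and then with fewest cells. Put $G=\pi_1X$.

By minimality, the hyperplane groups of $X$ are locally quasiconvex. So are the groups of the pieces obtained by cutting $X$ along one chosen hyperplane. Let $\mathcal S$ be the set of lifts of that hyperplane to $\tilde X$. These properties persist when $G$ is replaced by a subgroup of finite index and $\mathcal S$ is kept. In particular we may assume that $G$ is RFRS [A1].

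We first split the kernel of a suitable character. The use of Novikov rings follows Kielak and Linton [K-L] and Fisher [Fi], who treated the case of a free kernel.

**Lemma 3.** *After passing to a subgroup of finite index, there is an epimorphism $\varphi:G\to\mathbb Z$ whose kernel is a free product of a free group and finitely many finitely generated groups.*

*Proof.* Let $\partial:C_2\to C_1$ be a finite presentation matrix for the augmentation ideal $I$ of $\mathbb QG$. Choose a square submatrix of maximal size which is invertible over the Linnell division ring. By Kielak's theorem [Ki, Theorem 5.2], after restricting scalars to a subgroup of finite index there is an epimorphism $\varphi$ onto $\mathbb Z$ such that this submatrix is invertible over both Novikov rings of $\varphi$.

Put $G_0=\ker\varphi$. Each Novikov ring lies in a division ring of twisted Laurent series over the Linnell ring of $G_0$, and over this ring the submatrix still has maximal rank. Its two inverses, padded with zeros, therefore give maps $\sigma_\pm$ with $\partial\sigma_\pm\partial=\partial$.

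Grade by $\varphi$. The series in $\sigma_+$ extend upwards and those in $\sigma_-$ downwards. Define a $\mathbb QG_0$-linear map $\sigma:C_1\to C_2$ as follows. In negative degrees apply $\sigma_+$ and discard the terms of positive degree. In the other degrees apply $\sigma_-$ and discard the terms of negative degree.

If $y$ has very negative degree, then $\partial y-\partial\sigma\partial y$ has degrees uniformly bounded above. It is also the boundary of the discarded terms, so its degrees are uniformly bounded below. Very positive degrees are symmetric. Hence $1-\partial\sigma$ sends $\operatorname{im}\partial$ into a bounded band $C_1'\subseteq C_1$, which is a finitely generated $\mathbb QG_0$-module.

Thus $1-\partial\sigma$ induces a map from $I$ to the free $\mathbb QG_0$-module $C_1/C_1'$. Composing with the obvious map back to $I$ gives the identity, up to a map into the image of $C_1'$. The augmentation ideal $I_0$ of $\mathbb QG_0$ is a direct summand of $I$. So on $I_0$ we have
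$$\mathrm{id}=\varepsilon\delta+\kappa,$$
where $\delta$ maps to a free module and $\kappa$ maps into a finitely generated submodule.

Regard $\delta$ as a derivation. By Dicks and Dunwoody [D-D, Theorem 5.4], a derivation to a projective module gives an action on a tree with finite edge stabilizers, such that the derivation is inner on every vertex stabilizer. Hence $G_0$ is the free product of a free group and vertex groups $G_v$. Correspondingly, $I_0$ is the direct sum of a free module and the modules $I_v$ induced from the augmentation ideals of the $G_v$.

Each $\delta(I_v)$ lies in a cyclic submodule. Projecting the displayed identity to $I_v$ shows that $I_v$, and so $G_v$, is finitely generated. For all but finitely many $v$ the projection of $\kappa$ vanishes. Then $I_v$ is projective, and the torsion-free group $G_v$ is free [D]. $\square$

Suppose first that $\ker\varphi$ is free. Linton [L] proved that a finitely generated free-by-cyclic group is locally quasiconvex unless some nontrivial finitely generated free factor of the kernel is periodic up to conjugacy. Take such a factor $N$ of least rank. It is normalized by an element $t$ with $\varphi(t)>0$, and $t$ acts fully irreducibly. This is case (b).

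Otherwise, Lemma 3 and Grushko's theorem give finitely many conjugacy classes of finitely generated one-ended free factors of $\ker\varphi$, and $G$ permutes these classes. So one such factor $N$ is normalized by some $t$ with $\varphi(t)>0$. Suppose that (a) fails both for $(\varphi,t)$ and for $(-\varphi,t^{-1})$. We show that $N$ is a surface group.

Consider a closed path in the storey $\tau\times\{0\}$. All its odd edges lie within a uniformly bounded number of levels of it. So its crossings with each hyperplane of $\mathcal S$ can be paired off by strips of 2-cubes in a fixed range of levels. Adding the boundaries of these strips modulo 2 leaves a cycle in that range which crosses no hyperplane of $\mathcal S$.

Cut the range along $\mathcal S$. The components fall into finitely many orbits under $\ker\varphi$. Their stabilizers act cocompactly and lie in locally quasiconvex groups, so they are finitely presented. All loops in these components therefore bound in one larger range of levels. Hence every cycle of $\tau$ bounds modulo 2 in that larger range.

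The retraction $\ker\varphi\to N$ gives a Lipschitz map from the 1-skeleton of the larger range to $\tau$. It follows that every cycle in $\tau$ is a sum modulo 2 of cycles of bounded length. So $N$ acts freely and cocompactly on a connected 2-complex with no first homology modulo 2.

Map this complex equivariantly to the tree dual to $\mathcal S$, and pull back the midpoints of the edges. The resulting tracks separate [D]. They split $N$ as a finite graph of finitely generated groups, each contained in the stabilizer of a piece or of a hyperplane. These groups are quasiconvex in $G$. They have finite height, so the splitting is acylindrical, and $N$ is hyperbolic by [B-F].

Since $G$ contains no $\mathbb Z^2$, conjugation by $t$ has no nontrivial periodic conjugacy class in $N$. In particular $\operatorname{Out}(N)$ is infinite, so $N$ splits over $\mathbb Z$ [R-S]. Unless $N$ is a closed surface group, its canonical JSJ splitting [Bo] is nontrivial, and its edge groups give periodic classes. So $N$ is a closed surface group and $t$ is pseudo-Anosov. This is case (b). $\square$

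## References

[A1] I. Agol, Criteria for virtual fibering, *J. Topol.* 1 (2008).

[A2] I. Agol, The virtual Haken conjecture, *Doc. Math.* 18 (2013).

[A-G-M] I. Agol, D. Groves, J. Manning, An alternate proof of Wise's malnormal special quotient theorem, *Forum Math. Pi* 4 (2016).

[Ba] D. Barrington, Bounded-width polynomial-size branching programs recognize exactly those languages in NC¹, *J. Comput. System Sci.* 38 (1989).

[B-C-H] P. Beame, S. Cook, H. Hoover, Log depth circuits for division and related problems, *SIAM J. Comput.* 15 (1986).

[B-W] N. Bergeron, D. Wise, A boundary criterion for cubulation, *Amer. J. Math.* 134 (2012).

[B-F] M. Bestvina, M. Feighn, A combination theorem for negatively curved groups, *J. Differential Geom.* 35 (1992).

[B-H] M. Bestvina, M. Handel, Train tracks and automorphisms of free groups, *Ann. of Math.* 135 (1992); Train-tracks for surface homeomorphisms, *Topology* 34 (1995).

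[Bo] B. Bowditch, Cut points and canonical splittings of hyperbolic groups, *Acta Math.* 180 (1998).

[C-F] J.-Y. Cai, M. Furst, PSPACE survives constant-width bottlenecks, *Internat. J. Found. Comput. Sci.* 2 (1991).

[D-D] W. Dicks, M. Dunwoody, Retracts of vertex sets of trees and the almost stability theorem, arXiv:math/0510151.

[D] M. Dunwoody, Accessibility and groups of cohomological dimension one, *Proc. London Math. Soc.* 38 (1979); The accessibility of finitely presented groups, *Invent. Math.* 81 (1985).

[Fi] S. Fisher, On the cohomological dimension of kernels of maps to $\mathbb Z$, *Geom. Topol.* 30 (2026).

[F-L-S] S. Fisher, M. Linton, P. Sánchez-Peralta, Coherent RFRS groups, arXiv:2603.16763.

[Fr] D. Fried, The geometry of cross sections to flows, *Topology* 21 (1982).

[F-W] S. Friedl, H. Wilton, The membership problem for 3-manifold groups is solvable, arXiv:1401.2648.

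[Gi] R. Gitik, Ping-pong on negatively curved groups, *J. Algebra* 217 (1999).

[G-M-R-S] R. Gitik, M. Mitra, E. Rips, M. Sageev, Widths of subgroups, *Trans. Amer. Math. Soc.* 350 (1998).

[G-L] S. Göller, M. Lohrey, Branching-time model checking of one-counter processes, arXiv:0909.1102.

[Hg-W] M. Hagen, D. Wise, Cubulating hyperbolic free-by-cyclic groups: the general case, *Geom. Funct. Anal.* 25 (2015).

[H-W] F. Haglund, D. Wise, Special cube complexes, *Geom. Funct. Anal.* 17 (2008).

[Hr-W] G. Hruska, D. Wise, Packing subgroups in relatively hyperbolic groups, *Geom. Topol.* 13 (2009).

[J-W] K. Jankiewicz, D. Wise, Incoherent Coxeter groups, *Proc. Amer. Math. Soc.* 144 (2016).

[Ka] I. Kazachkov, The membership problem for right-angled Artin groups and mapping class groups, arXiv:2611.37215.

[Ki] D. Kielak, Residually finite rationally solvable groups and virtual fibring, *J. Amer. Math. Soc.* 33 (2020).

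[K-L] D. Kielak, M. Linton, Virtually free-by-cyclic groups, *Geom. Funct. Anal.* 34 (2024).

[L] M. Linton, The geometry of subgroups of mapping tori of free groups, arXiv:2510.03145.

[M-W] J. McCammond, D. Wise, Coherence, local quasiconvexity, and the perimeter of 2-complexes, *Geom. Funct. Anal.* 15 (2005).

[N-R] G. Niblo, L. Reeves, Coxeter groups act on CAT(0) cube complexes, *J. Group Theory* 6 (2003).

[O] D. Osin, Peripheral fillings of relatively hyperbolic groups, *Invent. Math.* 167 (2007).

[P-H] R. Penner, J. Harer, *Combinatorics of Train Tracks*, Princeton, 1992.

[R] E. Rips, Subgroups of small cancellation groups, *Bull. London Math. Soc.* 14 (1982).

[R-S] E. Rips, Z. Sela, Structure and rigidity in hyperbolic groups I, *Geom. Funct. Anal.* 4 (1994).

[S] P. Schupp, Coxeter groups, 2-completion, perimeter reduction and subgroup separability, *Geom. Dedicata* 96 (2003).

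[W1] D. Wise, Cubulating small cancellation groups, *Geom. Funct. Anal.* 14 (2004).

[W2] D. Wise, *The Structure of Groups with a Quasiconvex Hierarchy*, Princeton, 2021.
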